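\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bc}{{\sf bc}}
\newcommand{\eg}{{\sf eg}}
\newcommand{\Oh}{\mathcal{O}}

\title{An Algorithmic Meta-Theorem for Surface Embeddings\\ and the Bundled Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A {\sl bundled crossing} is a grid of crossings between two bundles of parallel edges. The {\sl bundled crossing number} of a graph is the least number of bundled crossings in a simple drawing of it. Computing this number is {\sf NP}-hard. Chaplick, van Dijk, Kryven, Park, Ravsky, and Wolff gave a fixed-parameter algorithm for circular drawings and asked about general ones. We prove that, for every $k$, one can decide in time $\Oh_k(n^4)$ whether the bundled crossing number is at most $k$. Thus the problem is non-uniformly fixed-parameter tractable. This follows from a meta-theorem on finding an embedding in an orientable surface with a property that is inherited by finer graphs. Such properties are not closed under taking minors, and the center of a flat wall need not be irrelevant for them. We overcome this with the replacement argument that Fomin, Golovach, Stamoulis, and Thilikos devised for modification to planarity and first-order logic. Whatever a solution does inside one wall, it can do inside an equivalent wall instead.
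\end{abstract}

\noindent{\bf Keywords:} Bundled Crossing Number, Algorithmic Meta-theorems, Irrelevant Vertex Technique, Graphs on Surfaces.

\section{Introduction}

A drawing of a graph may have many crossings and still be easy to read, provided that the crossings come in a few regular groups. The bundled crossing number counts these groups. Our result on it draws on two lines of research: the study of bundled crossings, and parameterized algorithms for crossing numbers.

\medskip\noindent\textbf{Bundled crossings.}
Fink, Hershberger, Suri, and Verbeek~\cite{FHSV} studied how to partition the crossings of a given drawing into few grids, and proved this problem {\sf NP}-hard. Arroyo and Felsner~\cite{AF} gave approximation algorithms for it. Alam, Fink, and Pupyrev~\cite{AFP} considered the case where only the graph is given. They showed that if edges may cross each other and themselves at will, then the optimum is the orientable genus. This version is therefore fixed-parameter tractable by the algorithm of Mohar~\cite{Mohar}.

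The standard version asks for a {\em simple} drawing, in which two edges meet at most once. Chaplick, van Dijk, Kryven, Park, Ravsky, and Wolff~\cite{CDKPRW} proved that it is {\sf NP}-hard. They also gave a fixed-parameter algorithm for circular drawings, where a bound on the number of bundled crossings implies a bound on the treewidth, and they asked whether a similar result holds for general simple drawings. We know of no earlier algorithm for the general problem that runs in polynomial time for each fixed $k$. See~\cite{Schaefer} for further background.

\medskip\noindent\textbf{Parameterized algorithms for crossing numbers.}
Grohe~\cite{Grohe} proved that the ordinary crossing number is fixed-parameter tractable, and linear-time algorithms followed~\cite{KR,LPSSXZ}. Many variants are now covered by the frameworks of M\"unch and Rutter~\cite{MuR}, of Hamm, Klute, and Parada~\cite{HKP}, and of Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH}. In each of them the parameter bounds the number of crossings to be placed, possibly after a bounded number of edge deletions and vertex splits. A single bundled crossing can involve arbitrarily many edges, as in the usual drawing of a toroidal grid. So these frameworks do not apply.

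\medskip\noindent\textbf{Our results.}
We answer the question of~\cite{CDKPRW} as follows.

\smallskip
\noindent\textbf{Theorem} (Informal) {\em For every $k$, the graphs of bundled crossing number at most $k$ can be recognized in time $\Oh_k(n^4)$.}
\smallskip

The result is non-uniform. For each $k$ we prove that an algorithm exists, with an exponent that does not depend on $k$. The proof uses the Graph Minor Theorem and does not give a way to construct the algorithm from $k$. Whether a uniform algorithm exists remains open.

The theorem is derived from a more general one. Fix a graph $D$ drawn on an orientable surface. We show how to decide whether a given graph can be embedded in the surface so that {\sl each of its edges crosses $D$ at most once}. Equivalently, the graph is to be weakly embedded in the dual of $D$. Weak embeddings can be recognized efficiently when the map to the target is given~\cite{AFT}, but here the map must be found as well. Many properties of embeddings, including the existence of a simple bundling, reduce to finitely many tests of this kind (Theorem~\ref{thm:meta}).

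The irrelevant vertex technique does not solve this problem directly. Deleting an edge in the middle of a flat wall creates a longer face, which may host a handle that no face could host before. Contracting an edge allows new rotations at the resulting vertex. Either step may turn a negative instance into a positive one.

We resolve this with the key idea of Fomin, Golovach, Stamoulis, and Thilikos~\cite{FGST}. They combine irrelevant vertices with Gaifman's locality theorem. Each of many disjoint walls receives a {\em characteristic}, which records what a solution can do inside each of its layers. The part of a solution lying in one wall is then cut off along an untouched buffer and recreated in an unused wall with the same characteristic. After this, the first wall can be annotated and simplified. We follow their scheme, with topology in the place of logic. The objects that we relocate are handles and vertices of $D$, and a rerouting lemma supplies the locality.

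We also use three other known ideas. Most faces of a flat wall are faces in every embedding of bounded genus~\cite{MoR,Thomassen}. The two sides of a small separation can be separated on the surface by a graph of bounded size~\cite{CM}. Finally, a part of a graph with a small boundary can be replaced by an equivalent one of bounded size~\cite{BFLPST}.

\section{Problem definition and preliminaries}

We define the bundled crossing number (Subsection~\ref{sec:bundled}), state the meta-theorem (Subsection~\ref{sec:patterns}), and introduce the annotated problem on which the algorithm works (Subsection~\ref{sec:marked}). Graphs are finite and simple unless we call them multigraphs. All curves are piecewise linear, and $n$ is the number of vertices of the input graph.

\subsection{Bundled crossings}\label{sec:bundled}

A drawing in the plane is {\em simple} if no edge crosses itself and any two edges have at most one common point, counting common ends. A {\em box} is a closed disk that contains no vertex and in which the drawing is homeomorphic to a grid. That is, it consists of one or more horizontal segments, each crossing each of one or more vertical segments. We let $\bc(G)$ be the least $k$ such that $G$ has a simple drawing whose crossings are covered by $k$ disjoint boxes.

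\begin{center}
\fbox{\begin{minipage}{12cm}
{\sc Bundled Crossing Number}\\
{\bf Input:} A graph $G$ and a non-negative integer $k$.\\
{\bf Question:} Is $\bc(G)\le k$?
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:bundled}
For every $k$, there is an algorithm that decides in time $\Oh_k(n^4)$ whether $\bc(G)\le k$.
\end{theorem}

\subsection{Patterns}\label{sec:patterns}

Let $\Sigma$ be the closed orientable surface of genus $g$. A {\em pattern} is a connected multigraph $D$ embedded in $\Sigma$ so that all its faces are disks. A {\em copy} of $D$ is its image under a homeomorphism of $\Sigma$. A graph $G$ embedded in $\Sigma$ is {\em compatible} with $D$ if no vertex of either lies on the other and each edge of $G$ meets $D$ in at most one point, where they cross.

\begin{theorem}\label{thm:pattern}
For every pattern $D$ in $\Sigma$, there is an algorithm that decides in time $\Oh_D(n^4)$ whether a graph has an embedding in $\Sigma$ compatible with $D$.
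\end{theorem}

A {\em $p$-near-triangulation} is a graph embedded in $\Sigma$ whose faces are disks and whose non-triangular faces, called {\em holes}, are bounded by disjoint cycles of total length at most $p$. Its dual, denoted by a star, is a pattern. Let $\mathcal P$ be a class of graphs embedded in $\Sigma$ that is closed under homeomorphisms. We call $\mathcal P$ {\em dual-closed} if, for some $p$,
\begin{itemize}
\item[(D1)] every member of $\mathcal P$ is a subgraph of a $p$-near-triangulation in $\mathcal P$, and
\item[(D2)] for every $p$-near-triangulation $H\in\mathcal P$, all embedded graphs compatible with $H^*$ are in $\mathcal P$.
\end{itemize}

\begin{theorem}\label{thm:meta}
For every dual-closed class $\mathcal P$, there is an algorithm that decides in time $\Oh_{\mathcal P}(n^4)$ whether a graph has an embedding that belongs to $\mathcal P$.
\end{theorem}

Theorems~\ref{thm:bundled} and~\ref{thm:meta} are derived from Theorem~\ref{thm:pattern} in Section~\ref{sec:final}. Until then $\Sigma$ and $D$ are fixed, and all constants may depend on them.

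\subsection{An annotated formulation}\label{sec:marked}

A {\em marked graph} is a graph in which some edges are declared {\em free} and some triangles are declared {\em solid}. We identify it with the $2$-complex obtained by filling the solid triangles. A {\em solution} consists of an embedding of this complex in $\Sigma$ and a copy of $D$, such that
\begin{itemize}
\item no vertex of $D$ lies on the complex and no vertex of the graph lies on $D$,
\item the graph and $D$ meet in finitely many points, all of them crossings, and
\item every edge that is not free meets $D$ at most once.
\end{itemize}
A subset of $\Sigma$ is {\em clean} if it contains no vertex of $D$. So in a solution every solid triangle bounds a clean face. Theorem~\ref{thm:pattern} asks whether a graph with no marks is {\em solvable}, that is, has a solution.

A {\em flap} of a graph $G$ is a subgraph $P$ with at most two distinguished vertices, its {\em poles}, with two properties. It contains all edges of $G$ at its other vertices. It is planar, and if there are two poles $u,v$, then $P+uv$ is planar too. We call $G$ {\em reduced} if every flap that has a vertex other than its poles is a path between two poles. In particular, a reduced graph has no planar component. For a function $\beta$, we call $G$ {\em $\beta$-tight} if $G\setminus S$ has at most $\beta(|S|)$ components for every $S\subseteq V(G)$. These notions ignore the marks.

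\begin{lemma}\label{lem:flaps}
Given a graph of genus at most $g$ with no marks, one can compute in time $\Oh(n^4)$ a reduced subgraph that is solvable if and only if the given graph is. Moreover, there is a function $\beta$ such that every reduced graph of genus at most $g$ is $\beta$-tight.
\end{lemma}

The proof is in Subsection~\ref{sec:flaps}.

\section{The algorithm}

\subsection{Two main lemmata}

An {\em $(s,\gamma)$-piece} is a marked graph $A$ with a {\em boundary} $X\subseteq V(A)$, whose vertices have distinct labels in $\{1,\dots,s\}$, such that $A\setminus X$ has at most $\gamma$ components. Two pieces {\em match} if the labels define an isomorphism between the marked subgraphs induced by their boundaries. In this case $A\oplus B$ is obtained by identifying these subgraphs. We write $A\approx_{s,\gamma}A'$ if
\begin{itemize}
\item $A$ and $A'$ match,
\item some bijection between the components of $A\setminus X$ and those of $A'\setminus X$ preserves their neighborhoods in $X$, and
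\item for every matching $(s,\gamma)$-piece $B$, the marked graph $A\oplus B$ is solvable if and only if $A'\oplus B$ is.
\end{itemize}

\begin{lemma}\label{lem:class}
For all $s$ and $\gamma$, the relation $\approx_{s,\gamma}$ has finitely many classes. Moreover, for every $w$ and every function $\beta$, there is a linear-time algorithm with the following specifications.

\smallskip\noindent{\bf Find\_Class}$(A)$\\
{\sl Input:} a $\beta$-tight $(s,\gamma)$-piece $A$ of treewidth at most $w$.\\
{\sl Output:} the $\approx_{s,\gamma}$-class of $A$.
\end{lemma}

\begin{lemma}\label{lem:reduce}
There are a constant $w$ and an $\Oh(n^2)$-time algorithm with the following specifications.

\smallskip\noindent{\bf Simplify}$(G)$\\
{\sl Input:} a reduced marked graph $G$ of genus at most $g$ without free edges.\\
{\sl Output:} one of the following.
\begin{enumerate}
\item A report that $G$ is not solvable.
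\item A reduced marked graph $G'$ without free edges that has fewer vertices than $G$ and is solvable if and only if $G$ is.
\item A report that $G$ has treewidth at most $w$.
\end{enumerate}
\end{lemma}

These lemmata are proved in Sections~\ref{sec:class} and~\ref{sec:reduce}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
At the start, and after every change to the graph, we test in linear time whether its genus is at most $g$~\cite{Mohar}, and we reject if it is not. We first make the graph reduced using Lemma~\ref{lem:flaps}. Then we call {\bf Simplify} until it gives its first or third output, which takes at most $n$ calls. In the first case we reject. In the third case the current graph is a $\beta$-tight $(0,\beta(0))$-piece of bounded treewidth. We compute its class with {\bf Find\_Class}. The class determines the answer, as one sees by taking $B$ to be empty.
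\end{proof}

\subsection{Sketch of the proof of Lemma~\ref{lem:reduce}}

If the treewidth is large, we find a large wall that is drawn in a disk together with everything attached to its interior. In any solution, all but a bounded number of its bricks are embedded as in this disk and are clean. We call the other bricks bad. We do not know where they are.

We choose many disjoint subwalls. For each of them and for several radii, we turn the part of the graph within that radius into a piece with three boundary vertices. The characteristic of the subwall is the list of the classes of these pieces. We pick a subwall $W_1$ whose characteristic is frequent and replace its center by a wheel with solid triangles. Because the triangles are solid, this can only make the instance harder.

For the converse, consider a solution. We find a subwall $W_2$ with the same characteristic and no bad brick, a ring of $W_1$ with no bad brick, and a corridor joining the two. We erase the ring, the corridor and $W_2$. What remains inside the ring is one of our pieces, and we exchange it for the corresponding piece of $W_2$. The rest of the graph, now including the center of $W_1$, is drawn in the vacant annulus. Its edges may cross $D$ too often, and we repair them one at a time by rerouting $D$.

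\section{Definitions and preliminaries}

\subsection{Walls and surfaces}

We use the standard terminology for embeddings~\cite{MT}. For odd $q$, a {\em $q$-wall} is a subdivision of the brick pattern with $q-1$ rows of $q-1$ hexagonal {\em bricks}. Its outer cycle is its {\em perimeter}. Two bricks are {\em adjacent} if they share an edge, and distances between bricks refer to this adjacency. Bricks that share a vertex are adjacent.

A $(2\rho+1)$-wall has $\rho$ disjoint nested cycles $L^1,\dots,L^\rho$, its {\em layers}, which we number from the inside. The layer $L^t$ is the perimeter of the central $(2t+1)$-subwall. In particular, $L^1$ encloses four bricks and two {\em central vertices}. The bricks between $L^{t-1}$ and $L^t$ form the {\em $t$-th ring}.

A wall $W$ of a graph $G$ is {\em flat} if it comes with a subgraph $G_\Delta\supseteq W$ embedded in a closed disk $\Delta$, such that the boundary of $\Delta$ is the perimeter of $W$ and every vertex in the interior of $\Delta$ has all its edges in $G_\Delta$. We regard the bricks of a flat wall as closed subsets of $\Delta$.

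\begin{proposition}[\cite{Mohar,Thomassen,GKMT}]\label{prop:wall}
For every $q$ there are a constant $w$ and an $\Oh(n^2)$-time algorithm that, given a graph of genus at most $g$ with no planar component, either reports that its treewidth is at most $w$ or returns a flat $q$-wall such that $G_\Delta$ has treewidth at most $w$.
\end{proposition}

To obtain this form, embed the graph~\cite{Mohar}. A large enough wall has a large subwall that lies in a disk bounded by its perimeter~\cite{Thomassen}. Apply~\cite[Lemma~4.2]{GKMT} to the plane graph strictly inside that disk. This gives a $5q$-wall whose compass has bounded treewidth. At most one of its bricks is its outer face in the disk, so one of its interior $q$-subwalls is as required.

\begin{proposition}[\cite{RS22,GHR}]\label{prop:link}
For every $m$ there is a $c$ with the following property. Let a multigraph be embedded in $\Sigma$, and let $c$ disjoint cycles of it bound nested closed disks. Suppose that it has $m$ disjoint paths with no end in the largest disk. Then it has $m$ disjoint paths with the same pairs of ends that avoid the interior of the smallest disk.
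\end{proposition}

From now on, $c$ is this constant for $m=|E(D)|$.

\subsection{Rerouting the pattern}

We apply Proposition~\ref{prop:link} to $D$ as follows. Keep a small star around each vertex of $D$, and regard the remainder of each edge as a path. Suppose that these paths are replaced by disjoint paths with the same ends that avoid the stars. The result is an embedding of $D$ with the same rotation system. A regular neighborhood of it has genus $g$, so all its faces are disks, and it is a copy of $D$. We say that this copy is obtained by {\em rerouting}. Rerouting does not move the vertices of $D$, so clean sets stay clean.

\begin{lemma}\label{lem:insert}
Let $\Gamma$ be a graph embedded in $\Sigma$, let $\Gamma_0$ be a subgraph compatible with $D$, and let $e\in E(\Gamma)\setminus E(\Gamma_0)$. Suppose that all edges of $\Gamma$ with an end at distance at most $c$ from $e$ lie in a clean open disk. Then $D$ can be rerouted so that $\Gamma_0+e$ is compatible with it.
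\end{lemma}

\begin{proof}
We may assume that $D$ avoids the vertices of $\Gamma$. For $j=1,\dots,c$, let $\Gamma_j$ be the subgraph induced by the vertices at distance at most $j-1$ from $e$. Let $C_j$ be the outer boundary, within the given disk, of a thin neighborhood of $\Gamma_j$. Taking these neighborhoods increasing, we get disjoint nested curves around $e$. The curve $C_j$ crosses only edges that join distance $j-1$ to distance $j$, each at most once. So every edge is crossed at most once by $C_1\cup\dots\cup C_c$.

If an edge of $\Gamma_0$ is crossed both by $D$ and by some $C_j$, push $D$ along this edge until the two crossing points coincide. We may assume that $D$ meets the curves in finitely many points. Now $D\cup C_1\cup\dots\cup C_c$ is an embedded multigraph that meets each edge of $\Gamma_0$ in at most one point. By Proposition~\ref{prop:link}, we can reroute $D$ within it so that it avoids $e$. Points where the new copy touches an edge without crossing it are removed by a small perturbation.
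\end{proof}

\begin{lemma}\label{lem:thin}
Consider a solution of a marked graph $G$. Let $\Pi$ be a multigraph embedded in $\Sigma$ such that each edge of $\Pi$ is an edge of $G$ or has its interior disjoint from $G$. Then, after a perturbation and a rerouting of $D$, we have a solution in which each edge of $\Pi$ is crossed at most $2c$ times.
\end{lemma}

\begin{proof}
Put $D$ in general position with respect to $\Pi$. Among the solutions obtained by rerouting, take one with the fewest crossings between $D$ and $G\cup\Pi$. Suppose that an edge $a$ of $\Pi$ is crossed more than $2c$ times. Take a thin clean rectangle around a subarc of $a$, which meets $G\cup\Pi$ only in this subarc and meets $D$ in $2c+1$ parallel segments. In the rectangle, draw $c$ arcs parallel to $a$ on each side of $a$. Together with the segments, they contain $c$ disjoint nested cycles around the middle crossing point. Proposition~\ref{prop:link} reroutes $D$, within the union of $D$ and these arcs, so that it avoids that point. The arcs do not meet $G\cup\Pi$. So we have a solution with fewer crossings, a contradiction.
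\end{proof}

\subsection{Proof of Lemma~\ref{lem:flaps}}\label{sec:flaps}

If $G$ is not reduced, then one of the following two rules applies.

{\em A flap has at most one pole and has another vertex.} We delete its vertices other than the pole. In a solution for the smaller graph, the flap can be restored in a small disk that avoids $D$.

{\em A connected flap $P$ has poles $u,v$ and is not a path between them.} We replace $P$ by a shortest path $Q$ from $u$ to $v$ in $P$. Let $\ell$ be its length. In a solution for the smaller graph, take a thin lens around $Q$ with tips $u$ and $v$. The pattern traverses it in at most $\ell$ parallel arcs.

Embed $P$ in a lens with $u$ and $v$ at the tips. For $i=1,\dots,\ell$, delete from $P$ the vertices at distance less than $i$ from $u$, and let $X_i$ be the component that contains $v$. Both $X_i$ and $P\setminus X_i$ are connected. Hence some arc across the lens crosses exactly the edges between them, once each. These edges join distance $i-1$ to distance $i$, and the sets $X_i$ are nested. So we get $\ell$ disjoint arcs that together cross each edge of $P$ at most once. A homeomorphism between the two lenses that takes some of these arcs to the arcs of $D$ gives a solution for $G$.

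For a given set of poles, an applicable rule can be found by planarity tests in linear time. There are $\Oh(n^2)$ sets of poles, and each application deletes an edge or a vertex. This takes time $\Oh(n^4)$ in total.

Now let $G$ be reduced and of genus at most $g$, and let $S\subseteq V(G)$. We count the components of $G\setminus S$ according to their neighborhoods. A component with at most one neighbor gives a non-planar block of $G$. There are at most $g$ of these, since genus is additive over blocks~\cite{BHKY}. At most $4g+2$ components are adjacent to three given vertices, since $K_{3,4g+3}$ has genus $g+1$.

Among the components with neighborhood $\{u,v\}$, at most one gives a flap. For the others we use Richter's formula for the Euler genus~\cite{Richter}. If $G_1$ and $G_2$ are connected and share only $u$ and $v$, then
\[\eg(G_1\cup G_2)=\min\{\eg(G_1+uv)+\eg(G_2+uv),\ \eg(G_1)+\eg(G_2)+2\}.\]
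So adding a component that does not give a flap raises the Euler genus by at least one, and there are at most $2g+2$ components with neighborhood $\{u,v\}$. The total is bounded in terms of $|S|$ and $g$.\qed

\section{Proof of Lemma~\ref{lem:class}}\label{sec:class}

Let $A$ and $B$ be matching $(s,\gamma)$-pieces, and let $K$ be the complex induced by their common boundary $X$. The topological spaces $A^\circ=A\setminus K$ and $B^\circ=B\setminus K$ have at most $\gamma$ components each. Fix a solution of $A\oplus B$.

\medskip\noindent{\em Claim:} There is a multigraph $\Pi$ in $\Sigma$, of size bounded in terms of $s$, $\gamma$ and $g$, that contains the vertices and edges of $K$, avoids $A^\circ\cup B^\circ$, and has no face meeting both $A^\circ$ and $B^\circ$.

\smallskip\noindent{\em Proof of Claim:}
A {\em run} at $x\in X$ is a maximal sequence of edges that are consecutive around $x$ and lie all in $A^\circ$ or all in $B^\circ$. We first bound the number of runs. Ignore the edges of $K$ for the moment, as they add at most $s$ runs at $x$. Suppose that there are at least two runs. Pick one edge from each, and contract a spanning tree in each component of $(A\oplus B)\setminus X$. The picked edges form a connected bipartite multigraph with at most $2\gamma+1$ vertices. Edges that are consecutive at $x$ lead to different vertices, so every facial walk has length at least four. By Euler's formula there are $\Oh(\gamma+g)$ runs.

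Remove from $\Sigma$ a small open disk around each vertex of $X$, remove the solid triangles of $K$, and cut along the edges of $K$. In the resulting surface, $A^\circ$ and $B^\circ$ leave disjoint compact sets. Add to the first set, for each run of $A^\circ$, the arc of the small circle that the run spans. Let $N$ be a regular neighborhood of this set, enlarged by all components of its complement that miss $B^\circ$.

The frontier of $N$ consists of disjoint arcs and closed curves. The arcs end on the small circles, with at most two ends for each run. If there are $m\ge 1$ closed curves, they cut $\Sigma$ into at least $m+1-g$ parts. Each part contains a component of $A^\circ$ or of $B^\circ$, so $m\le 2\gamma+g$. Extend the arcs radially to the vertices of $X$. Together with the closed curves and the vertices and edges of $K$, they form the required $\Pi$.\hfill$\diamond$

\medskip
By Lemma~\ref{lem:thin}, we may assume that $D$ crosses each edge of $\Pi$ at most $2c$ times. Then $\Pi\cup D$ has bounded size. A {\em frame} consists of such a pair $(\Pi,D)$, a labeled embedding of $K$ whose vertices and edges belong to $\Pi$, and a set of faces of $\Pi$. Up to homeomorphism there are finitely many frames within our size bound. A piece $A$ {\em fits} a frame if the embedding of $K$ extends to an embedding of $A$ that places $A^\circ$ in the chosen faces and forms a solution with the given copy of $D$.

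Suppose that $A$ and $A'$ fit the same frames and that $A\oplus B$ is solvable. The Claim gives a frame that $A$ fits and whose chosen faces avoid $B^\circ$. Drawing $A'$ in this frame, with $B$ and $D$ unchanged, solves $A'\oplus B$. So the class of $A$ is determined by $K$, the neighborhoods of the components of $A\setminus X$, and the set of frames that $A$ fits. Hence there are finitely many classes.

We now describe {\bf Find\_Class}. Put $s'=w+1+s$ and $\gamma'=\beta(s')+\gamma$, where we may assume that $\beta$ is non-decreasing. Fix a representative of each class of $\approx_{s',\gamma'}$. Compute a rooted binary tree decomposition of $A$ of width at most $w$~\cite{Bod}, add $X$ to every bag, and add a root with bag $X$. Every solid triangle is contained in a bag.

Process the nodes from the leaves upwards. At each node, replace the piece below it, whose boundary is the bag, by its representative. The children have already been replaced, so this piece has bounded size and its representative can be read from a finite table.

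Replacements preserve the neighborhoods of components. Hence deleting the bag of a node that is still to be processed leaves at most $\beta(s')$ components. So for every matching $(s,\gamma)$-piece $B$, both sides of this bag in the current graph glued with $B$ are $(s',\gamma')$-pieces, and the replacement preserves solvability. We end with a piece of bounded size that is $\approx_{s,\gamma}$-equivalent to $A$. Its class is read from another finite table.\qed

\section{Proof of Lemma~\ref{lem:reduce}}\label{sec:reduce}

Throughout this section, $G$ is a reduced marked graph of genus at most $g$ without free edges, and $W$ is a flat wall of $G$ with disk $\Delta$. A brick is {\em deep} if its distance from every brick that meets the perimeter is at least five.

\subsection{Good bricks}

A {\em bridge} of a subgraph $J$ is either an edge outside $J$ with both ends in $J$, or a component of the graph minus $V(J)$ together with its edges to $J$.

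\begin{lemma}\label{lem:faces}
The graph $G_\Delta$ is $2$-connected. If a cycle $C$ bounds a face of $G_\Delta$ in a deep brick, then only one bridge of $C$ in $G$ is attached to $C$, and this bridge contains the perimeter of $W$.
\end{lemma}

\begin{proof}
A part of $G_\Delta$ that is separated from the perimeter by at most one vertex would be a flap of $G$ with at most one pole. So $G_\Delta$ is $2$-connected.

Let $M$ be the bridge of $C$ in $G_\Delta$ that contains the perimeter. It has at least two attachments. All bridges lie on the same side of $C$. Hence any other bridge attaches only to a subpath $Q$ of $C$ between two consecutive attachments $u,v$ of $M$. The path $Q$ and the bridges that attach only to $Q$ form a flap with poles $u$ and $v$, since $uv$ can be drawn inside $C$. This flap has a vertex other than its poles and is not a path, a contradiction.
\end{proof}

Given a solution of $G$, call a deep brick {\em good} if every face of $G_\Delta$ in it is bounded by a cycle that also bounds a clean disk face of the solution. Otherwise the brick is {\em bad}. Gluing these faces, we see that any union of good bricks has a homeomorphic clean image in $\Sigma$, on which the solution agrees with the drawing in $\Delta$.

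\begin{lemma}\label{lem:good}
There is a constant $b$, depending only on $D$, such that every solution has at most $b$ bad bricks.
\end{lemma}

\begin{proof}
For each brick at distance at least four from those meeting the perimeter, choose a $7$-subwall that has it among its four central bricks. The solution induces a rotation system on this subwall. At most $g$ pairwise disjoint subwalls can have positive genus, and each chosen subwall meets a bounded number of others. So for all but $\Oh(g)$ of the bricks, the rotation system is planar. The subwall is a subdivision of a $3$-connected graph, so in that case the boundary of the brick is a facial walk of $W$ in $\Sigma$.

A component of $\Sigma\setminus W$ with genus $h$ and $r$ boundary walks contributes $h+r-1$ to the genus of $\Sigma$. Hence at most $2g$ facial walks belong to components that are not disks. At most $|V(D)|$ components are not clean. So all but a bounded number of these bricks bound a clean disk in $\Sigma\setminus W$.

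Consider a deep brick such that it and its six neighbors bound such disks. The seven disks form a clean closed disk $\Delta'$. Every bridge of $W$ that is drawn inside the brick in $\Delta$ attaches to the boundary of the brick, so the solution draws it in $\Delta'$. Therefore each facial cycle $C$ in the brick lies in $\Delta'$ and bounds a disk there. The only bridge attached to $C$ contains the perimeter of $W$, so it lies outside that disk. The other components of $G$ are non-planar, so they lie outside as well. Thus $C$ bounds a clean face, and the brick is good.
\end{proof}

\subsection{The characteristic of a subwall}

Let $\kappa$ be the number of classes of $\approx_{3,g+1}$. We set
\begin{align*}
\lambda&:=c+6, & t_j&:=(b+1+j)(2\lambda+1)\quad\text{for } j=0,\dots,b,\\
\rho&:=(2b+3)(2\lambda+1), & N&:=b+(b+2)\,\kappa^{b+1}.
\end{align*}
Choose $q$ so that a $q$-wall contains pairwise disjoint $(2\rho+1)$-subwalls $W_1,\dots,W_N$ that occupy the same rows, and such that all bricks in them or between them are deep. None of these numbers depends on the treewidth bound of Proposition~\ref{prop:wall}.

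Let $L_i^t$ be the $t$-th layer of $W_i$, and let $\Delta_i^t\subseteq\Delta$ be the closed disk that it bounds. We call $W_i$ {\em consistent} if every solid triangle with a vertex in $\Delta_i^{\rho-1}$ bounds a face of $G_\Delta$. If all bricks around a vertex are good in some solution, then the faces at that vertex are the same in the solution and in $\Delta$. So a subwall without bad bricks is consistent.

To {\em seal} a face that is not already a solid triangle, we put a new vertex in it, join this vertex to the boundary of the face by free edges,and declare the new triangles solid. For a consistent $W_i$ and $t\in\{t_0,\dots,t_b\}$, we define a piece $A_i^t$ as follows.
\begin{enumerate}
\item Take the marked subgraph of $G$ drawn in $\Delta_i^t$.
\item Seal all faces in the rings $t-\lambda+1,\dots,t$.
\item Surround $L_i^t$ by a triangle $x_1x_2x_3$ of free edges, labeled clockwise. Triangulate the annulus between the two cycles by free edges, each joining some $x_j$ to $L_i^t$, and declare the triangles of this annulus solid.
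\end{enumerate}
The boundary of $A_i^t$ is $\{x_1,x_2,x_3\}$. The {\em characteristic} of $W_i$ is the list of the $\approx_{3,g+1}$-classes of $A_i^{t_0},\dots,A_i^{t_b}$.

We check that {\bf Find\_Class} can compute it when $G_\Delta$ has bounded treewidth. First, sealing keeps the treewidth bounded. To see this, take a sphere-cut decomposition of the plane graph~\cite{ST,DPBF}, and add to each separator the new vertices of the faces that its noose traverses.

Second, $A_i^t$ is tight. Delete a set $S$ of vertices. The triangulated annulus between $L_i^{t-\lambda}$ and $x_1x_2x_3$ falls into at most $2|S|+4$ components. Every component of $A_i^t\setminus S$ that avoids this annulus is also a component of $G\setminus S$. Their number is bounded by Lemma~\ref{lem:flaps}.

\subsection{The algorithm {\bf Simplify}}

\paragraph{Step 1.} Apply Proposition~\ref{prop:wall}. Either report that the treewidth is at most $w$, or obtain a flat $q$-wall and its subwalls $W_1,\dots,W_N$.

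\paragraph{Step 2.} If more than $b$ of the subwalls are inconsistent, report that $G$ is not solvable. This is correct by Lemma~\ref{lem:good}. Otherwise compute the characteristics of the consistent subwalls. At least $b+2$ of them have the same characteristic. Renumber so that $W_1$ is one of these.

\paragraph{Step 3.} Let $Y$ be the component of $G\setminus V(L_1^1)$ that contains the two central vertices of $W_1$. All neighbors of $Y$ lie on $L_1^1$. The part of $G\setminus Y$ drawn in $\Delta_1^1$ is $2$-connected, since otherwise $G$ would have a flap with at most one pole. So $Y$ lies in a face of $G_\Delta\setminus Y$ that is bounded by a cycle $Z$.

Delete $Y$ and the solid triangles that meet it. Add a vertex $h$, join it to every vertex of $Z$ by an edge that is not free, and declare solid the triangles formed by $h$ and the edges of $Z$. Return the resulting marked graph $G'$.

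\medskip
The algorithm takes $\Oh(n^2)$ time, and $G'$ has fewer vertices than $G$ because $|Y|\ge2$. We draw the wheel with hub $h$ and rim $Z$ inside $Z$ in $\Delta$.

\subsection{Proof of correctness of the algorithm}

\noindent{\em Claim 1:} $G'$ is reduced.

\smallskip\noindent{\em Proof of Claim 1:}
Suppose that a flap $P$ of $G'$ with pole set $S$ violates the definition. The wheel is $3$-connected. So either none or all of its vertices outside $S$ belong to $P$.

Suppose that none does. Then $h$ is a pole or is not in $P$. If it is a pole, its only possible neighbor in $P$ is the other pole. In both cases $P\setminus h$ is a flap of $G$ that violates the definition.

Suppose that all do. Then $P$, with an edge added between its poles if there are two, is a planar graph that contains the wheel. In a plane drawing of it, the spokes leave $h$ in the order of $Z$. So we can replace $h$ by $G[Y]$ and route the edges from $Y$ to $Z$ along the spokes. This yields a flap of $G$ with poles $S\setminus\{h\}$ that contains $Y$ and the cycle $Z$. Both cases contradict the assumption that $G$ is reduced.\hfill$\diamond$

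\medskip\noindent{\em Claim 2:} If $G'$ is solvable, then so is $G$.

\smallskip\noindent{\em Proof of Claim 2:}
In a solution of $G'$, the solid triangles at $h$ form a clean disk bounded by $Z$. Draw $G[Y]$ as in $\Delta$, in a small neighborhood of $h$ that avoids $D$. Draw each edge from $Y$ to $z\in V(Z)$ alongside the spoke $hz$, and erase the spokes. Each new edge crosses $D$ at most once. The solid triangles that meet $Y$ are faces of $G_\Delta$, because $W_1$ is consistent. So they now bound faces within the clean disk.\hfill$\diamond$

\medskip\noindent{\em Claim 3:} If $G$ is solvable, then so is $G'$.

\smallskip\noindent{\em Proof of Claim 3:}
Fix a solution of $G$. It has at most $b$ bad bricks.

\paragraph{Finding an unused wall, a buffer, and a corridor.}
Among the $b+1$ other subwalls with the characteristic of $W_1$, one has no bad brick. We call it $W_2$. The intervals $[t_j+1-\lambda,\,t_j+1+\lambda]$ are pairwise disjoint. So for some $t\in\{t_0,\dots,t_b\}$, the rings $t+1-\lambda,\dots,t+1+\lambda$ of $W_1$ have no bad brick. The disks $\Delta_1^t$ and $\Delta_2^t$ occupy the same $2t\ge(b+1)(2\lambda+1)$ rows. Hence some $2\lambda+1$ consecutive rows among these have no bad brick. Take the middle one.

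Let $\Theta$ be the union of $\Delta_1^{t+1}$, $\Delta_2^{t+1}$, and the bricks of this row that lie between them. It is a closed disk bounded by a cycle of $W$. For $i\in\{1,2\}$, let $M_i$ be the closed annulus obtained from $\Theta$ by removing the interior of $\Delta_i^t$. By our choices, every brick within distance $\lambda$ of $M_1$ is good. Since $W_1$ is also consistent, every solid triangle of $G$ with a vertex in $\Theta$ bounds a face of $G_\Delta$.

\paragraph{Cutting off the inner part of $W_1$.}
Define a piece $B$ as follows. Delete from $G$ everything that is drawn in the interior of $\Theta$. Seal all faces in the bricks outside $\Theta$ that are within distance $\lambda$ of $\Theta$. Draw a clockwise triangle $x_1x_2x_3$ of free edges inside $\Theta$. Triangulate the annulus between this triangle and the boundary of $\Theta$ by free edges incident with the $x_j$, and declare the triangles of the annulus solid. The boundary of $B$ is $\{x_1,x_2,x_3\}$. As $G$ has at most $g$ components, $B$ is a $(3,g+1)$-piece.

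The marked graph $B\oplus A_1^t$ is solvable. Indeed, $M_1$ has a clean image in our solution. Erase the part of $G$ in its interior, and draw there the two triangulated annuli that meet along $x_1x_2x_3$. The faces to be sealed lie in good bricks, so they are clean faces of the solution and can be sealed. All new edges are free, and $D$ need not be changed.

\paragraph{Moving to $W_2$.}
Since $A_1^t\approx_{3,g+1}A_2^t$, the marked graph $B\oplus A_2^t$ is solvable too. Fix a solution of it. The two triangulated annuli form one annulus between the boundary of $\Theta$ and $L_2^t$. The triangle $x_1x_2x_3$ was labeled clockwise in both pieces. So this annulus is homeomorphic to $M_2$ by a map that is the identity on the two boundary cycles.

Let $\Omega\subseteq\Delta$ be the union of the bricks within distance $\lambda$ of $M_2$. Every face of $G_\Delta$ in $\Omega$ but outside $M_2$ is sealed or solid in $B\oplus A_2^t$. Therefore the solution gives an embedding $\iota\colon\Omega\to\Sigma$ with a clean image, which agrees with the embedded graph outside the interior of $M_2$.

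Erase all free edges and all vertices that are not vertices of $G$. What remains is the part of $G'$ that is not drawn in the interior of $M_2$, and it is compatible with $D$. Draw the rest of $G'$, which includes the new wheel, by means of $\iota$. This is an embedding of $G'$ in which every solid triangle bounds a clean face.

\paragraph{Restoring compatibility.}
Let $e$ be an edge of $G'$ in the interior of $M_2$, and take a brick of $M_2$ that it meets. Every edge of $G_\Delta$ lies in a brick, and the wheel lies in four bricks at pairwise distance at most two. So the edges of $G'$ with an end at distance at most $c$ from $e$ lie in the interior of the union of the bricks within distance $c+6=\lambda$ of the chosen one. This union is a disk contained in $\Omega$, so its image under $\iota$ is clean.

We can therefore apply Lemma~\ref{lem:insert} to the edges in the interior of $M_2$, one after the other. The vertices of $D$ never move, so all disks involved stay clean. At the end $G'$ is compatible with a copy of $D$, and we have a solution of $G'$.\hfill$\diamond$

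\medskip
Claims 1--3 complete the proof of Lemma~\ref{lem:reduce}.\qed

\section{Proofs of Theorems~\ref{thm:meta} and~\ref{thm:bundled}}\label{sec:final}

\subsection{Finitely many patterns suffice}

A {\em rooted graph} has a sequence of distinct root vertices. In a {\em rooted minor}, the branch set of the $i$-th root must contain the $i$-th root of the host graph.

\begin{proposition}[\cite{RS20,RS23}]\label{prop:wqo}
For every $r$, the graphs with $r$ roots are well-quasi-ordered by the rooted minor relation.
\end{proposition}

\begin{lemma}\label{lem:basis}
Every set $\mathcal T$ of $p$-near-triangulations of $\Sigma$ has a finite subset $\mathcal H$ such that each $T\in\mathcal T$ is compatible with a copy of $H^*$ for some $H\in\mathcal H$.
\end{lemma}

\begin{proof}
We may assume that all members of $\mathcal T$ have the same list of hole lengths. Obtain $\bar T$ from $T$ by putting in each hole a {\em center} adjacent to all vertices of the hole. Obtain $T^+$ from $\bar T$ by putting a vertex of degree three in each face. The roots of $T^+$ are the vertices of the holes, in cyclic order, and the centers. By Proposition~\ref{prop:wqo}, there is a finite $\mathcal H\subseteq\mathcal T$ such that each $T^+$ has some $H^+$ with $H\in\mathcal H$ as a rooted minor.

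Fix such $T$ and $H$. Enlarge the branch sets so that they partition $V(T^+)$, and contract a spanning tree of each of them in $\Sigma$. We obtain an embedded multigraph with $H^+$ as a spanning subgraph. By Euler's formula, every embedding of $H^+$ in $\Sigma$ is a triangulation. Its faces are then determined by the added vertices of degree three. So this embedding of $H^+$ is the original one, up to homeomorphism.

Next, contract each of these added vertices of $H^+$ into a neighbor that is not a center. We obtain an embedded multigraph on $V(\bar H)$ that contains $\bar H$. No vertex of $T$ has been contracted into a center, because in $T^+$ each center is separated from the rest of $T$ by the roots on its hole. So every edge of $T$ that has not been contracted has both ends in $H$ and lies in a closed triangle of $\bar H$. It is therefore a loop, an edge of $H$, or parallel to an edge of $H$ within such a triangle.

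Draw $H^*$ with a vertex in each triangular face of $H$ and a vertex at each center. We can do this so that it avoids the loops and crosses each of the other edges of $T$ exactly once. Undoing the contractions in small disks gives a copy of $H^*$ that is compatible with $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Apply Lemma~\ref{lem:basis} to the set of all $p$-near-triangulations in $\mathcal P$. By (D1), a graph with an embedding in $\mathcal P$ has an embedding compatible with $H^*$ for some $H\in\mathcal H$. By (D2), the converse holds as well. We run the algorithm of Theorem~\ref{thm:pattern} for each of these finitely many patterns.
\end{proof}

\subsection{Bundlings}

We use the correspondence between boxes and handles from~\cite{AFP,CDKPRW}. Let $G$ be embedded in the orientable surface $\Sigma_j$ of genus $j$. Consider simple closed curves $a_1,b_1,\dots,a_j,b_j$ that avoid the vertices of $G$ and meet its edges in crossings. Suppose that $a_i$ and $b_i$ cross at exactly one point, which is not on $G$, and that the curves are otherwise disjoint. They form a {\em bundling} if
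\begin{itemize}
\item[(B1)] no edge crosses the same curve twice,
\item[(B2)] there are no vertex $v$ and index $i$ such that both $a_i$ and $b_i$ are crossed by edges at $v$, and
\item[(B3)] for any two edges, there is at most one index $i$ such that one of them crosses $a_i$ and the other crosses $b_i$.
\end{itemize}
Let $\mathcal B_j$ be the class of graphs embedded in $\Sigma_j$ that have a bundling.

\begin{lemma}\label{lem:handles}
We have $\bc(G)\le k$ if and only if $G$ has an embedding in $\mathcal B_j$ for some $j\le k$.
\end{lemma}

\begin{proof}
Take a simple drawing with $j\le k$ boxes and view it on the sphere. In the $i$-th box, attach a tube and lead the vertical segments through it. Let $b_i$ be a meridian of the tube. Let $a_i$ run through the tube beside the vertical segments and return across the horizontal ones. Then $a_i$ is crossed exactly by the horizontal segments and $b_i$ exactly by the vertical ones. Since the drawing is simple, (B1)--(B3) hold.

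Conversely, take a bundling. A thin neighborhood of $a_i\cup b_i$ is a torus with one hole, and the complement of these $j$ tori is a sphere with $j$ holes. Replace each torus by a disk, and draw in it the arcs that crossed $a_i$ horizontally and those that crossed $b_i$ vertically. This gives a drawing with at most $j$ boxes. By (B2), no edge crosses itself or an adjacent edge. By (B1)--(B3), any two edges cross at most once.
\end{proof}

\begin{lemma}\label{lem:closed}
The class $\mathcal B_j$ is dual-closed, with $p=8j$.
\end{lemma}

\begin{proof}
We start with (D2). Let $H$ have a bundling, and let $G$ be compatible with $H^*$. Thicken $H$ into disks around its vertices and bands along its edges. We may assume that the curves avoid the disks and traverse the bands. After a homeomorphism, each vertex of $G$ lies in a disk, and each edge of $G$ either stays in a disk or runs once along one band. So each edge of $G$ crosses no curve, or crosses the same curves as an edge of $H$. Edges of $G$ with a common end correspond to edges of $H$ with a common end. This gives (B1) and (B2) for $G$. It also gives (B3), because two edges in the same band have no index as in (B3), by (B2) for $H$.

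For (D1), let $G$ have a bundling. We extend $G$ in four steps.
\begin{enumerate}
\item Around each point $a_i\cap b_i$, draw a small cycle on eight new vertices. Every second edge of it crosses one of the four branches of $a_i\cup b_i$. These cycles will bound the holes.
\item Let $e=uv$ be an edge of $G$ that crosses $m\ge1$ curves. On each side of $e$, draw a close parallel path $u\,y_0\,y_1\cdots y_m\,v$ on new vertices, where $y_{r-1}y_r$ crosses the $r$-th curve met by $e$. Join $u$ to $y_1,\dots,y_m$ alongside $e$. This triangulates the strip between $e$ and the path.
\item Outside these strips and the holes, each remaining arc of a curve joins two edges that cross only this curve. Connect the two edges by a thin strip of triangles along the arc, using new vertices so that no parallel edges arise. Each edge of the strip crosses this curve once or not at all.
\item The faces that remain, other than triangles and holes, avoid the curves. Triangulate them using new vertices.
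\end{enumerate}
The result is an $8j$-near-triangulation. Each new edge crosses no curve twice. It crosses at most one curve, or only curves that are crossed by a single edge of $G$. This gives (B1) and (B3). No vertex of $G$ becomes incident with a crossing of a further curve. At a vertex $y_r$, only curves crossed by $e$ occur, and at any other new vertex at most one curve occurs. This gives (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundled}]
By Lemma~\ref{lem:handles}, it suffices to test, for each $j\le k$, whether $G$ has an embedding in $\mathcal B_j$. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:meta}, each test takes time $\Oh_k(n^4)$.
\end{proof}

Some authors allow adjacent edges of a simple drawing to cross once. Theorem~\ref{thm:bundled} also holds under that convention. It suffices to weaken (B2) to the condition that no single edge crosses both $a_i$ and $b_i$. The proofs of Lemmata~\ref{lem:handles} and~\ref{lem:closed} carry over.

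\end{document}
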